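# Stabilisation by additive noise far from the instability onset in the Kuramoto–Sivashinsky equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Close to the primary bifurcation of the Kuramoto–Sivashinsky equation, amplitude equations predict that additive noise on a stable mode can suppress the single unstable mode. We prove that additive noise on stable modes can suppress any number of unstable modes. For every domain length we give an explicit noise, consisting of one Brownian motion acting on three stable Fourier modes, under which all unstable modes tend to zero exponentially. This holds almost surely, from every initial condition, for the full stochastic partial differential equation, and the decay rate can be made arbitrarily large. Moreover, solutions synchronise and the invariant measure is unique. The Reynolds stress of the noise sustains a small-scale cellular flow, and we show by means of a Hill determinant that this flow has positive eddy viscosity.

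## 1. Introduction

Random fluctuations can create order in spatially extended systems. Multiplicative noise is well known to stabilise unstable equilibria [2]. Additive noise leaves the linear growth rates unchanged, so any stabilising effect must pass through the nonlinearity. A standard setting for this question is the Kuramoto–Sivashinsky (KS) equation, whose number of unstable modes grows with the length of the domain.

Most of what is known concerns the instability onset. Roberts [16] observed for a Burgers equation that noise on the first stable mode can remove a weak instability. Blömker, Hairer and Pavliotis [5] justified the corresponding amplitude equation over long but finite times. Pradas et al. [14, 15] developed this theory for the KS equation. They found that the amplitude equation is completely stabilised above a critical noise strength for odd solutions (their Dirichlet case), but not for general periodic solutions. They also observed stabilisation numerically with two unstable modes, and noted that no theory covers that regime.

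More recently, Blessing and Blömker [4] approximated finite-time Lyapunov exponents for quadratic nonlinearities near onset, leaving the infinite-time limit open. Collapse of the random attractor near onset was proved in [3] for equations of Swift–Hohenberg type. On arbitrary domains, Gao and Nguyen [8] proved exponential mixing for the KS equation when sufficiently many of the lowest modes are forced directly. In a deterministic setting, Uecker and Wierschem [17] studied a KS equation with a spatially periodic coefficient and proved that its periodic states are nonlinearly stable whenever they are spectrally stable.

In this study we prove stabilisation by additive noise at any distance from onset. The result concerns the full equation, holds for infinite time and all initial data, and covers both odd and general periodic solutions. As in the Dirichlet case of [14], the noise is a single Brownian motion acting only on stable modes. Its spatial profile is different: it consists of three high modes in place of the first stable one.

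The proof draws on several existing ideas. Producing a low-mode force from fast oscillations through a quadratic term is familiar from control theory [1]. Our stability analysis uses continued fractions in the manner of Meshalkin and Sinai [13], together with Hill's evaluation of periodic determinants [18, §19.42]. The dissipativity estimate follows [6, 9, 8].

In §2 we state the theorem and the two propositions on which it rests. In §3 we prove it for three successively larger classes of initial data. Conclusions are given in §4. The two propositions are proved in Appendices A and B.

## 2. Theoretical framework: the noisy KS equation far from the primary bifurcation

Let $H$ be the space of real, $2\pi$-periodic, square-integrable functions of zero mean. Consider

$$du=(-u_{xx}-\nu u_{xxxx}-uu_x)\,dt+\varphi(x)\,dW,\qquad u(0)=u_0\in H, \tag{2.1}$$

where $\nu>0$, $W$ is a scalar Brownian motion and $\varphi\in H$ is smooth. The unstable wave numbers are those below $\nu^{-1/2}$. Equation (2.1) has a unique global solution $u(t;u_0)$, defined pathwise and lying in $C([0,T];H)\cap L^2(0,T;H^2)$. The solutions form a Feller Markov process [7, 8].

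For positive integers $k$ and $N$ we take

$$\varphi(x)=2\nu^{3/2}k^5N^2\,(1-\delta+12\cos kx)\sin Nkx,\qquad \delta=\frac1{\nu k^2}. \tag{2.2}$$

Only the wave numbers $(N-1)k$, $Nk$ and $(N+1)k$ are forced. Since $\varphi$ is odd and $2\pi/k$-periodic, the equation preserves each of these two properties. In particular, $u(t;0)$ has both.

**Theorem 1.** *There is an absolute constant $C_0$, and for each $\nu>0$ an integer $k_0(\nu)>\nu^{-1/2}$, such that the following hold whenever $k\ge k_0(\nu)$ and $N\ge C_0k^2$.*

*(i) For every $u_0\in H$, almost surely,*

$$\limsup_{t\to\infty}\frac1t\log\|u(t;u_0)-u(t;0)\|\le-\nu k^2. \tag{2.3}$$

*Hence all Fourier modes of $u(t;u_0)$ whose wave number is not a multiple of $k$ decay at least at this rate. These include all the unstable modes.*

*(ii) There is exactly one invariant probability measure. It is carried by the odd $2\pi/k$-periodic functions, and the law of every solution converges weakly to it.*

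*(iii) For each $p\in(0,1)$ there is a constant $C_p$, depending only on $p$, such that if also $N\ge C_pk^2$, then with probability at least $p$,*

$$\|u(t;u_0)-u(t;0)\|\le C_p\,e^{-\nu k^2t}\|u_0\|\quad\text{for all }t\ge0\text{ and all }\|u_0\|\le\nu\sqrt k/C_p .$$

Below, $C$ denotes absolute constants, independent of $\nu$, $k$ and $N$.

### 2.1. Mean flow reduction

Put $y=kx$, $\tau=\nu k^4t$ and $u=\nu k^3w$, and rescale the Brownian motion accordingly. Then

$$dw=(-w_{yyyy}-\delta w_{yy}-ww_y)\,d\tau+\psi\,dW,\qquad \psi=2N^2(1-\delta+12\cos y)\sin Ny. \tag{2.4}$$

Let $X_m$ be the space of real zero-mean functions in $L^2(\mathbb R/2\pi m\mathbb Z)$. Equation (2.4) is posed on $X_k$ and preserves the one-cell space $X_1$. The norms are related by

$$\|w\|_{X_k}=\nu^{-1}k^{-5/2}\|u\|. \tag{2.5}$$

We shall compare $w$ with a steady cellular flow $U$. This flow and the linearisation about it are

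$$U=12\sin y,\qquad \mathcal Lv=-v_{yyyy}-\delta v_{yy}-(Uv)_y .$$

On a single cell, $\mathcal L$ is dissipative:

$$\langle\mathcal Lv,v\rangle\le-\tfrac18\|v_{yy}\|^2\qquad(v\in X_1\cap H^2,\ 0\le\delta\le\tfrac1{24}). \tag{2.6}$$

Indeed, $\langle\mathcal Lv,v\rangle=-\|v_{yy}\|^2+\delta\|v_y\|^2-6\int v^2\cos y\,dy$. Write $x_j=j^2|\hat v_j|$. Then $6|\hat v_1\hat v_2|\le\frac34(x_1^2+x_2^2)$, and $6|\hat v_j\hat v_{j+1}|\le\frac1{12}(x_j^2+x_{j+1}^2)$ for $j\ge2$. As $\hat v_0=0$, the integral term is at most $\frac56\|v_{yy}\|^2$ in modulus, which gives (2.6).

We measure fluctuations in a weak norm. For $b\in X_1$, let $|b|_*$ be the supremum norm of the zero-mean antiderivative of $b$, so that $|b|_*\le C\|b\|_{X_1}$. For $f,g\in H^2(\mathbb R/2\pi m\mathbb Z)$, integration by parts and $\|f_y\|^2\le\|f\|\|f_{yy}\|$ give

$$|\langle bf,g_y\rangle|\le|b|_*\Big(\tfrac32\|f\|\|g_{yy}\|+\tfrac12\|f_{yy}\|\|g\|\Big). \tag{2.7}$$

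The following result is proved in Appendix A.

**Proposition 2.** *If $\delta\le1/24$ and $N$ exceeds an absolute constant, then (2.4) has a stationary ergodic solution $w^*$ in $X_1$ with*

$$\mathbb E\|w^*\|_{X_1}^2\le C,\qquad \mathbb E|w^*-U|_*^2\le CN^{-2}.$$

Here the probability space is enlarged to carry an initial value $w^*(0)$ independent of $W$.

### 2.2. Analysis of the mean flow

The estimate (2.6) does not apply to perturbations extending over several cells, and these contain the unstable modes. In Appendix B we show that the cellular flow damps them as well.

**Proposition 3.** *There are absolute constants $\delta_0\in(0,1/24]$, $k_1\ge6$ and $M$ such that, for $0\le\delta\le\delta_0$ and $k\ge k_1$,*

$$\|e^{\tau\mathcal L}\|_{X_k\to X_k}\le Me^{-2\tau/k^2}\qquad(\tau\ge0).$$

Consequently the norm $\|f\|_{\mathcal L}=\sup_{\tau\ge0}e^{2\tau/k^2}\|e^{\tau\mathcal L}f\|$ on $X_k$ satisfies

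$$\|f\|\le\|f\|_{\mathcal L}\le M\|f\|,\qquad\|e^{\mathcal L}f\|_{\mathcal L}\le e^{-2/k^2}\|f\|_{\mathcal L}. \tag{2.8}$$

## 3. Noise-induced stabilisation: proof of Theorem 1

Assume from now on that $k\ge k_1$ and $\delta\le\delta_0$. Let $w$ and $\tilde w$ solve (2.4) with the same noise, with $\tilde w$ in $X_1$. Their difference $d=w-\tilde w$ satisfies

$$d_\tau=\mathcal Ld-\big(bd+\tfrac12d^2\big)_y,\qquad b=\tilde w-U. \tag{3.1}$$

### 3.1. Case I. Initial data with the period of the noise

Let $w(0)\in X_1$ and $\tilde w=w^*$. By (2.6) and (2.7), with norms in $X_1$,

$$\tfrac12\tfrac{d}{d\tau}\|d\|^2\le-\tfrac18\|d_{yy}\|^2+2|b|_*\|d\|\|d_{yy}\|\le\big(-\tfrac1{16}+16|b|_*^2\big)\|d\|^2 .$$

Therefore

$$\|w(\tau)-w^*(\tau)\|_{X_1}\le\|w(0)-w^*(0)\|_{X_1}\exp\Big(-\frac\tau{16}+16\int_0^\tau|w^*-U|_*^2\Big). \tag{3.2}$$

Birkhoff's theorem and Proposition 2 now show that, for $N$ large, almost surely all solutions in $X_1$ approach one another at exponential rate at least $1/32$. Since $1/32\ge k^{-2}$, this proves (2.3) for $2\pi/k$-periodic $u_0$.

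### 3.2. Case II. Initial data in a large ball: stabilisation with high probability

In this subsection, unlabelled norms are those of $L^2(\mathbb R/2\pi k\mathbb Z)$.

**Lemma 4.** *Let $d$ solve (3.1) in $X_k$, and put $\beta_n=(\int_n^{n+1}|b|_*^2\,d\tau)^{1/2}$. For an absolute constant $C_1\ge1$,*

$$\sup_{[n,n+1]}\|d\|\le C_1e^{C_1\beta_n^2}\|d(n)\|, \tag{3.3}$$

$$\|d(n+1)\|_{\mathcal L}\le\|d(n)\|_{\mathcal L}\exp\Big(-\frac2{k^2}+C_1\big(\beta_n+\beta_n^2+\|d(n)\|_{\mathcal L}\big)\Big). \tag{3.4}$$

*Proof.* Take $n=0$, and write $\beta=\beta_0$ and $[f]^2=\sup_{[0,1]}\|f\|^2+\int_0^1\|f_{yy}\|^2$. On any number of cells,

$$\langle\mathcal Lf,f\rangle\le-\tfrac34\|f_{yy}\|^2+7\|f\|^2 .$$

With (2.7) and Gronwall's inequality this gives $[d]\le Ce^{C\beta^2}\|d(0)\|$, and hence (3.3).

The same energy inequality gives $[g]\le C$ for $g(\tau)=e^{(1-\tau)\mathcal L^*}g_1$ with $\|g_1\|=1$. Also $\|g_y\|_\infty\le C(\|g\|+\|g_{yy}\|)$, uniformly in $k$. Using (2.7) again,

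$$\big|\langle d(1)-e^{\mathcal L}d(0),g_1\rangle\big|=\Big|\int_0^1\langle bd+\tfrac12d^2,g_y\rangle\,d\tau\Big|\le C\big(\beta[d]+[d]^2\big).$$

By (2.8), with $\eta=\|d(0)\|_{\mathcal L}$,

$$\|d(1)\|_{\mathcal L}\le\eta\,e^{-2/k^2}\big(1+Ce^{C\beta^2}(\beta+\eta)\big).$$

Since $1+e^sr\le e^{s+r}$ for $s,r\ge0$, we obtain (3.4). ∎

Fix $p\in(0,1)$. Let $\varepsilon=c/k^2$, with an absolute constant $c>0$ so small that $16\varepsilon^2\le1/32$ and $3C_1\varepsilon\le1/(4k^2)$. Put $Y_j=\int_j^{j+1}|w^*-U|_*^2$ and define

$$G=\Big\{\|w^*(0)\|_{X_1}\le B_p,\quad \sum_{j<n}Y_j\le\varepsilon^2n\ \text{ for all }n\ge1\Big\}.$$

The maximal ergodic inequality states that $\mathbb P(\sup_n n^{-1}\sum_{j<n}Y_j>\lambda)\le\mathbb EY_0/\lambda$ for a stationary nonnegative sequence. Together with Proposition 2, it gives

$$\mathbb P(G^c)\le CB_p^{-2}+C(N\varepsilon)^{-2}.$$

This is at most $1-p$ when $B_p$ and $N/k^2$ are large enough in terms of $p$ alone.

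Now let $\tilde w$ be the solution started from zero, so that $d(0)=w(0)$. On $G$, (3.2) gives $\|\tilde w(\tau)-w^*(\tau)\|_{X_1}\le2B_pe^{-\tau/32}$. Hence $\beta_j\le Y_j^{1/2}+CB_pe^{-j/32}$. By the Cauchy–Schwarz inequality,

$$\sum_{j<n}(\beta_j+\beta_j^2)\le B_p'+3\varepsilon n, \tag{3.5}$$

where $B_p'$ depends only on $p$.

Set $A_p=e^{C_1B_p'}$ and suppose that $C_1A_p\|d(0)\|_{\mathcal L}\le1/(4k^2)$. We claim that, on $G$,

$$\|d(n)\|_{\mathcal L}\le A_p\,e^{-3n/(2k^2)}\|d(0)\|_{\mathcal L}\qquad(n\ge0).$$

If this holds for all $j<n$, then $C_1\|d(j)\|_{\mathcal L}\le1/(4k^2)$ for those $j$. Multiplying the inequalities (3.4) and using (3.5) gives the claim at $n$.

By (3.5), the factor $e^{C_1\beta_n^2}$ in (3.3) is at most $A_pe^{(n+1)/(4k^2)}$. So, for a suitable $C_p$, on $G$ we have

$$\|d(\tau)\|\le C_pe^{-\tau/k^2}\|d(0)\|\quad\text{for all }\tau\ge0,\ \text{ whenever }\|d(0)\|\le\frac1{C_pk^2}.$$

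By (2.5), this is part (iii) of the theorem. In the original variables the admissible ball has radius $\nu\sqrt k/C_p$, which grows with $k$.

### 3.3. Case III. Arbitrary initial data: almost sure stabilisation

We return to (2.1). We need the following known estimate [6, 9, 8], and include a short proof.

**Lemma 5.** *For any smooth $\varphi\in H$, $\ \mathbb E\|u(t)\|^2\le C_\nu(1+\|\varphi\|^2+e^{-t}\|u_0\|^2)$, where $C_\nu$ depends only on $\nu$.*

*Proof.* Let $\Lambda=2+2/\nu$. Let $\chi\ge0$ be a smooth function on the circle with integral one, supported in an interval of length $1/(\pi\Lambda)$. Define $g\in H$ by $g'=\Lambda(1-2\pi\chi)$. For $v\in H\cap H^1$,

$$\tfrac12\int g'v^2+\frac{\langle v,g'\rangle^2}{4\pi\Lambda}=\frac\Lambda2\|v\|^2-\pi\Lambda\Big[\int\chi v^2-\Big(\int\chi v\Big)^2\Big]\ge\frac\Lambda2\|v\|^2-\|v_x\|^2 .$$

Let $g_a=g(\cdot+a)$, where $\dot a=\langle u,g_a'\rangle/(4\pi\Lambda)$ and $a(0)=0$. Put $v=u-g_a$, and note that $\langle u,g_a'\rangle=\langle v,g_a'\rangle$. In Itô's formula for $\frac12\|v\|^2$, the terms quadratic in $v$ are

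$$\|v_x\|^2-\nu\|v_{xx}\|^2-\tfrac12\int g_a'v^2-\frac{\langle v,g_a'\rangle^2}{4\pi\Lambda}\le\Big(\frac1\nu-\frac\Lambda2\Big)\|v\|^2=-\|v\|^2 .$$

The cubic term vanishes, and the rest of the drift is at most $C_\nu\|v\|+\frac12\|\varphi\|^2$. Gronwall's inequality concludes the proof. ∎

Taking $\varphi=0$ shows that the noiseless equation has an absorbing ball, of radius $R_0(\nu)$ say. Choose $C_0\ge C_{1/2}$ large enough for Case I. Choose $k_0(\nu)\ge k_1$ so that

$$\nu k_0^2\ge1/\delta_0,\qquad \nu\sqrt{k_0}/C_{1/2}\ge R_0+1 .$$

Let $E$ be the event (2.3), and let $h(u_0)$ be its probability. By Case II, $h(u_0)\ge1/2$ when $\|u_0\|\le R_0+1$.

At any fixed time $t$, the function $u(t;0)$ is $2\pi/k$-periodic. By Case I, its continuation synchronises at rate $\nu k^2$ with the solution restarted from zero at time $t$. The Markov property therefore gives

$$\mathbb P(E\mid\mathcal F_t)=h(u(t;u_0)), \tag{3.6}$$

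where $(\mathcal F_t)$ is the Brownian filtration.

We next show that $h$ has a positive lower bound on every ball $\|u_0\|\le R$. Choose $T$ so that the noiseless solution $\bar u$ from any such $u_0$ satisfies $\|\bar u(T)\|\le R_0$. With $L=-\partial_x^2-\nu\partial_x^4$, the remainder $r=u-\bar u-\varphi W$ satisfies $r(0)=0$ and

$$r_t=Lr+WL\varphi-\big((\bar u+\varphi W)r+\tfrac12r^2+\bar u\varphi W+\tfrac12\varphi^2W^2\big)_x .$$

Suppose that $\sup_{[0,T]}|W|\le\eta\le1$. Since $\|\bar u\|$ is bounded by Lemma 5, (2.7) gives $\frac d{dt}\|r\|^2\le C'(\|r\|^2+\eta^2)$ with $C'=C'(\nu,R,\varphi)$. For $\eta$ small, uniformly in $\|u_0\|\le R$, we get $\|u(T)\|\le R_0+1$. Hence, by (3.6),

$$\inf_{\|u_0\|\le R}h(u_0)\ge\tfrac12\,\mathbb P\Big(\sup_{[0,T]}|W|\le\eta\Big)>0 .$$

By (3.6) and Lévy's zero–one law, $h(u(n;u_0))\to\mathbf 1_E$ almost surely. By Lemma 5 and Fatou's lemma, $\liminf_n\|u(n;u_0)\|<\infty$ almost surely. The lower bound on balls then prevents the limit from being zero. Thus $\mathbb P(E)=1$, which proves (i).

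For (ii), the rescaled law of $w^*$ is invariant. If $\mu$ is any invariant probability measure and $f$ is bounded and Lipschitz, then (i) and dominated convergence give

$$\int f\,d\mu-\mathbb Ef(u(t;0))=\int\mathbb E\big[f(u(t;u_0))-f(u(t;0))\big]\,\mu(du_0)\to0 .$$

So $\mu$ is the weak limit of the laws of $u(t;0)$ and, by (i), of every solution. It is therefore unique, and it is carried by the closed subspace of odd $2\pi/k$-periodic functions. ∎

## 4. Conclusions

Complete stabilisation of the KS equation by additive noise does not require closeness to the primary bifurcation. On every periodic domain, one Brownian motion acting on three stable modes drives all unstable modes to zero almost surely, at a rate as large as desired. The mechanism has two stages: the noise generates a mean cellular flow, and that flow gives long waves an eddy viscosity of order $\nu k^2$, which overcomes their negative diffusion.

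The noise required is strong, and the limiting state is a fluctuating small-scale pattern near $12\nu k^3\sin kx$. The proof also uses the correlation between the three forced modes. It therefore does not decide whether noise on the first stable mode alone suffices far from onset, as the simulations in [14] suggest for two unstable modes. Nor does it describe the intermittency that may precede stabilisation.

## Appendix A. Derivation of the mean flow

We prove Proposition 2. All norms here are those of $X_1$.

Let $(a_{-1},a_0,a_1)=(6,1-\delta,6)$ and $\sigma_i=2N^2a_i$, so that $\psi=\sum_i\sigma_i\sin(N+i)y$. Define

$$S=\sum_{i<j}2a_ia_j\cos(j-i)y=24(1-\delta)\cos y+72\cos2y .$$

The amplitudes have been chosen so that

$$-U_{yyyy}-\delta U_{yy}-UU_y=-12(1-\delta)\sin y-72\sin2y=\tfrac12S_y. \tag{A.1}$$

The linear response to the noise is $Z=\sum_iz_i\sin(N+i)y$, where

$$dz_i=-\lambda_iz_i\,d\tau+\sigma_i\,dW,\qquad\lambda_i=(N+i)^4-\delta(N+i)^2 .$$

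The unique stationary law of $z=(z_i)$ is centred Gaussian, with covariance

$$c_{ij}=\frac{\sigma_i\sigma_j}{\lambda_i+\lambda_j}=2a_ia_j+O(N^{-1}). \tag{A.2}$$

In particular, its moments are bounded uniformly in $N$.

*A stationary solution.* For $q=w-U$, Itô's formula, (2.6) and (A.1) give

$$d\|q\|^2\le\big(-\tfrac18\|q_{yy}\|^2+CN^4\big)d\tau+2\langle q,\psi\rangle\,dW .$$

Time averages of $\mathbb E\|q_{yy}\|^2$ are thus bounded. The Krylov–Bogoliubov argument gives an invariant probability measure for the Feller process $(w,z)$, and by ergodic decomposition we may take it to be ergodic. Let $(w^*,z)$ be the corresponding stationary process.

A second application of Itô's formula gives $\mathbb E\|q(\tau)\|^4\le e^{-\tau/8}\|q(0)\|^4+CN^8$ for deterministic initial data. Integrating a truncation of $\|q\|^4$ against the invariant measure and letting $\tau\to\infty$ transfers the bound $CN^8$ to the stationary process. Hence $v=w^*-U-Z$ satisfies

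$$\mathbb E\|v\|^4\le CN^8,\qquad\mathbb E\|v_{yy}\|^2<\infty. \tag{A.3}$$

*Averaging.* By (A.1),

$$v_\tau=\mathcal Lv-\big(\tfrac12v^2+Zv+UZ+\tfrac12(Z^2-S)\big)_y. \tag{A.4}$$

Expanding the square gives, up to a function of $\tau$ alone,

$$UZ+\tfrac12(Z^2-S)=\tfrac12\sum_{i<j}(z_iz_j-2a_ia_j)\cos(j-i)y+Q .$$

Here $Q$ contains only wave numbers at least $N-2$, and $\|Q\|\le C(1+|z|^2)$.

Put $\ell_{ij}(v)=\frac12\langle\cos(j-i)y,v_y\rangle$, a bounded linear functional on $X_1$. Stationarity of $\|v\|^2$ and (2.6) yield

$$\tfrac18\mathbb E\|v_{yy}\|^2\le\mathbb E\langle Zv+Q,v_y\rangle+\sum_{i<j}\mathbb E\big[(z_iz_j-2a_ia_j)\ell_{ij}(v)\big]. \tag{A.5}$$

All terms are integrable by (A.3). Since $|Z|_*\le C|z|/N$, (2.7) and the frequency support of $Q$ give

$$|\langle Zv+Q,v_y\rangle|\le CN^{-1}\big(1+|z|^2+|z|\|v\|\big)\|v_{yy}\| .$$

By (A.2), replacing $2a_ia_j$ by $c_{ij}$ in (A.5) costs at most $CN^{-1}\mathbb E\|v_{yy}\|$. Next,

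$$d(z_iz_j)=-(\lambda_i+\lambda_j)(z_iz_j-c_{ij})\,d\tau+(\sigma_iz_j+\sigma_jz_i)\,dW .$$

By (A.4), $\ell_{ij}(v)$ is absolutely continuous in $\tau$, with derivative bounded by $C(1+\|v\|^2+|z|^2)$. Stationarity of $z_iz_j\ell_{ij}(v)$ therefore implies

$$\big|\mathbb E[(z_iz_j-c_{ij})\ell_{ij}(v)]\big|=\frac{\big|\mathbb E[z_iz_j\,\frac d{d\tau}\ell_{ij}(v)]\big|}{\lambda_i+\lambda_j}\le CN^{-4}\big(1+\mathbb E|z|^2\|v\|^2\big).$$

Inserting these bounds into (A.5) and using Young's inequality,

$$\mathbb E\|v_{yy}\|^2\le CN^{-2}\big(1+\mathbb E|z|^2\|v\|^2\big). \tag{A.6}$$

Split the last expectation according to whether $|z|^2\le N$. By (A.3) and the Cauchy–Schwarz inequality,

$$\mathbb E|z|^2\|v\|^2\le N\,\mathbb E\|v\|^2+N^{-4}\,\mathbb E|z|^{10}\|v\|^2\le N\,\mathbb E\|v_{yy}\|^2+C .$$

For $N$ large, (A.6) now gives $\mathbb E\|v_{yy}\|^2\le CN^{-2}$. Since $w^*-U=v+Z$, Proposition 2 follows. ∎

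## Appendix B. Derivation of the stability estimate for the cellular flow

We prove Proposition 3.

### B.1. Bloch decomposition

The complexification of $X_k$ is the orthogonal sum of the spaces of functions $\sum_nv_ne^{i(\theta+n)y}$, with $\theta\in k^{-1}\mathbb Z\cap(-\frac12,\frac12]$. When $\theta=0$ we also require $v_0=0$. On these spaces $\mathcal L$ acts by

$$(\mathcal L_{\theta,\delta}v)_n=-(s^4-\delta s^2)v_n+6s(v_{n+1}-v_{n-1}),\qquad s=\theta+n. \tag{B.1}$$

The sector $\theta=0$ decays at rate $1/8$ by (2.6). Every other sector has $|\theta|\ge1/k$.

We study (B.1) on $\ell^2(\mathbb Z)$ for all $|\theta|\le\frac12$. The reflection $n\mapsto-n$ conjugates $\mathcal L_{\theta,\delta}$ to $\mathcal L_{-\theta,\delta}$. These operators differ from multiplication by $-n^4$ by terms of order at most three, polynomial in $(\theta,\delta)$. They thus form an analytic, uniformly sectorial family with compact resolvent.

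We use two standard consequences [11, Chs. VII and IX; 10, Ch. 1]. First, isolated eigenvalues vary continuously with the parameters, and a simple one varies analytically together with its projection. Second, on a compact parameter set, a part of the spectrum that stays in $\operatorname{Re}z<-\gamma$ and is separated from the rest contributes at most $Ce^{-\gamma\tau}$ to the semigroup.

### B.2. Absence of nonzero imaginary eigenvalues

Let $\delta=0$ and $0<\theta\le\frac12$, and write $m_s=s^3/6$. Suppose that $v$ is an eigenvector with eigenvalue $6i\omega$, where $\omega$ is real. Then $p_n=(-1)^nv_n$ satisfies

$$p_{n-1}=(m_s+i\omega/s)\,p_n+p_{n+1},\qquad s=\theta+n,\quad n\ge0 .$$

The reflected sequence $\tilde p_n=p_{-1-n}$ satisfies the same recurrence with $s=1-\theta+n$. Multiplying by $\bar p_n$ and summing gives

$$\operatorname{Re}(p_{n-1}\bar p_n)=\sum_{j\ge n}m_{\theta+j}|p_j|^2\qquad(n\ge0),$$

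and likewise for $\tilde p$. If one entry vanished, two consecutive entries would vanish, and then $v=0$. So we may form the ratios $F_{\theta+n}=p_{n-1}/p_n$ and $F_{1-\theta+n}=\tilde p_{n-1}/\tilde p_n$. These are treated as two separate families, also when $\theta=\frac12$. They satisfy

$$F_s=m_s+\frac{i\omega}s+\frac1{F_{s+1}},\qquad\operatorname{Re}F_s\ge m_s,\qquad F_\theta F_{1-\theta}=1. \tag{B.2}$$

Suppose that $\omega\ne0$. By conjugation we may take $\omega>0$. The numbers $J_s=s\operatorname{Im}F_s/\omega$ are bounded, because $|J_s-1|\le s/(\omega m_{s+1})$. They obey

$$J_s=1-q_sJ_{s+1},\qquad q_s=\frac s{(s+1)|F_{s+1}|^2}.$$

For $s\ge1$ we have $q_s\le36s/(s+1)^7\le9/32$. Iterating gives the alternating series $J_s=1-q_s+q_sq_{s+1}-\cdots$, and so

$$\tfrac{23}{32}\le J_s\le1\qquad(s\ge1). \tag{B.3}$$

Now let $s\in\{\theta,1-\theta\}$ and $t=s+1\in(1,2)$. We claim that $q_s<1$, that is, $|F_t|^2>s/t$. There are three cases.

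- If $t\ge5/3$, then $|F_t|^2\ge(125/162)^2>\frac12>s/t$.
- If $\omega^2\ge2st$, then (B.3) gives $|F_t|^2\ge(23/32)^2\omega^2/t^2>s/t$.
- Otherwise $s/t<2/5$, and (B.3) gives $(\operatorname{Im}F_{t+1})^2\le2st/(t+1)^2\le4/9$. Also $\frac43\le\operatorname{Re}F_{t+1}\le m_{t+1}+1/m_{t+2}\le8m_t+\frac29$. Hence $|F_{t+1}|^2/\operatorname{Re}F_{t+1}\le8m_t+\frac59$. The arithmetic–geometric mean inequality then gives
$$\operatorname{Re}F_t\ge m_t+\frac1{8m_t+5/9}\ge\frac1{\sqrt2}-\frac5{72}>\sqrt{2/5}.$$

This proves the claim, so $J_\theta$ and $J_{1-\theta}$ are positive. Both $F_\theta$ and $F_{1-\theta}$ then lie in the open first quadrant. Their product cannot equal $1$, contradicting (B.2).

### B.3. Absence of a zero eigenvalue: a Hill determinant

For complex $s$, set

$$\rho(s)=\frac1{m_sm_{s+1}}=\frac{36}{s^3(s+1)^3},\qquad K(s)=\sum_I\prod_{n\in I}\rho(s+n).$$

The sum runs over the finite sets $I\subset\{0,1,2,\dots\}$ with no two consecutive elements, including the empty set. It converges absolutely and locally uniformly away from $0,-1,-2,\dots$. Moreover $K(s)\ge1$ for $s>0$, and

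$$K(s)=K(s+1)+\rho(s)K(s+2). \tag{B.4}$$

Thus $f(s)=m_sK(s)/K(s+1)$ satisfies $f(s)=m_s+1/f(s+1)$, and $f(s)\ge m_s$ for $s>0$.

If $\omega=0$ in (B.2), then $|F_s-f(s)|\le|F_{s+1}-f(s+1)|/m_{s+1}^2$, and these differences are bounded. Iterating gives $F_s=f(s)$. A zero eigenvalue would therefore imply $f(\theta)f(1-\theta)=1$.

Define

$$\begin{aligned}\Delta(\theta)&=K(\theta)K(1-\theta)+\rho(\theta-1)K(1+\theta)K(2-\theta)\\&=\frac{K(1+\theta)K(2-\theta)}{m_\theta m_{1-\theta}}\big(f(\theta)f(1-\theta)-1\big).\end{aligned} \tag{B.5}$$

Since $\rho(-\theta)=\rho(\theta-1)$, we have $\Delta(1-\theta)=\Delta(\theta)$. Applying (B.4) at $-\theta$ and then at $\theta$,

$$\Delta(\theta+1)=K(\theta+1)\big[K(1-\theta)+\rho(\theta-1)K(2-\theta)\big]+\rho(\theta)K(\theta+2)K(1-\theta)=\Delta(\theta).$$

So $\Delta$ is meromorphic, even and $1$-periodic.

In the strip $|\operatorname{Re}\theta|\le\frac12$, its only possible pole is at $0$ and has order at most three. By evenness, the principal part there is a multiple of $\theta^{-2}$. Also $\Delta\to1$ as $|\operatorname{Im}\theta|\to\infty$ in the strip. Liouville's theorem gives

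$$\Delta(\theta)=1+\frac\kappa{\sin^2\pi\theta} \tag{B.6}$$

for a constant $\kappa$.

To estimate $\kappa$, take $\theta=\frac12$. We have

$$f(\tfrac32)\le\tfrac9{16}+\tfrac{48}{125}=0.9465,\qquad f(\tfrac12)\ge\tfrac1{48}+\tfrac1{0.9465}>1.077,\qquad K(\tfrac32)\ge1+\rho(\tfrac32)>1.68 .$$

Hence

$$\kappa=\Delta(\tfrac12)-1>48^2\,(1.68)^2\,(1.077^2-1)-1>1000. \tag{B.7}$$

It follows from (B.5) and (B.6) that $f(\theta)f(1-\theta)>1$ on $(0,1)$. Together with §B.2, this shows that $\mathcal L_{\theta,0}$ has no spectrum on the imaginary axis for $0<\theta\le\frac12$.

### B.4. Long waves: the eddy viscosity

At $\theta=0$, row $0$ of (B.1) vanishes. The subspace $\{v_0=0\}$ is invariant and has codimension one, and (2.6) applies to it. So $0$ is an algebraically simple eigenvalue, with the unit vector $e_0$ as left eigenvector. The rest of the spectrum lies in $\operatorname{Re}z\le-\frac18$.

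For small $(\theta,\delta)$ this eigenvalue continues to an analytic function $\mu(\theta,\delta)$, while the rest of the spectrum stays in $\operatorname{Re}z<-\frac1{16}$. The function $\mu$ is even in $\theta$ and vanishes at $\theta=0$. Therefore

$$\mu(\theta,\delta)=-\theta^2D(\theta,\delta)$$

with $D$ analytic.

To find $D(0,0)$, take $\theta>0$ small. Define $V_0=1$ and, for $n\ge1$,

$$V_{\pm n}=\frac{(-1)^n}{f(1\pm\theta)f(2\pm\theta)\cdots f(n\pm\theta)} .$$

This vector decays faster than exponentially, uniformly in $\theta$. By the recurrence for $f$, all entries of $\mathcal L_{\theta,0}V$ vanish except the zeroth. By (B.5), that entry is

$$-6\theta\Big(f(\theta)-\frac1{f(1-\theta)}\Big)=-\frac{\theta^4\Delta(\theta)}{K(1+\theta)K(1-\theta)} .$$

Pair $\mathcal L_{\theta,0}V$ with the left eigenvector for $\mu(\theta,0)$, normalised to tend to $e_0$ in $\ell^2$. This shows that $\mu(\theta,0)$ equals the displayed entry times $1+o(1)$ as $\theta\to0$. By (B.6),

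$$D(0,0)=\frac\kappa{\pi^2K(1)^2}.$$

Now $\rho(1)=\frac92$, $\rho(2)=\frac16$ and $\sum_{n\ge3}\rho(n)\le\frac14\sum_{n\ge3}\frac1{n(n+1)}=\frac1{12}$. Thus $K(1)\le\frac{11}2\cdot\frac76\,e^{1/12}<7$, and (B.7) gives

$$D(0,0)>\frac{1000}{49\pi^2}>2 .$$

There are consequently $\theta_0,\delta_0>0$ such that $\operatorname{Re}\mu\le-2\theta^2$ and

$$\|e^{\tau\mathcal L_{\theta,\delta}}\|\le C\big(e^{-2\theta^2\tau}+e^{-\tau/16}\big)\qquad(|\theta|\le\theta_0,\ 0\le\delta\le\delta_0). \tag{B.8}$$

### B.5. Completion of the proof

For $0<\theta\le\frac12$, the eigenvalues of $\mathcal L_{\theta,0}$ in the closed right half-plane lie in a fixed bounded set, and none lies on the imaginary axis. Their total multiplicity is therefore independent of $\theta$. By (B.8) it is zero.

By compactness, after decreasing $\delta_0$, there is $\gamma>0$ such that

$$\|e^{\tau\mathcal L_{\theta,\delta}}\|\le Ce^{-\gamma\tau}\qquad(\theta_0\le|\theta|\le\tfrac12,\ 0\le\delta\le\delta_0).$$

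Choose $k_1\ge6$ with $2/k_1^2\le\min(\gamma,\frac1{16})$. For $k\ge k_1$, the semigroup on each sector of $X_k$ is then bounded by $Ce^{-2\tau/k^2}$. The sectors are orthogonal, so Proposition 3 follows. ∎
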